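# Finiteness and size of the totally real divisor threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The totally real divisor threshold $\mathrm N(X)$ of a curve $X$ over a real closed field is the least degree in which every divisor class contains a sum of real points. Baldi, Kummer and Plaumann found the topological types for which it can be infinite, and bounded it from below over $\mathbb R$. We decide finiteness for each individual curve, in terms of its stable reduction. Over $\mathbb R$, we determine $\mathrm N(X)$ up to an additive error linear in the genus: it is the covering radius of an explicit convex body. This gives two-sided bounds through characters of the real Jacobian, and growth rates in degenerating families. We also improve the exponent in the known metric lower bound.

## 1. Introduction

Let $X$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over a real closed field $R$, and suppose that $X(R)$ has $r>0$ semialgebraically connected components. A divisor is *totally real* if it is supported on $X(R)$. The *totally real divisor threshold* $\mathrm N(X)\in\mathbb N\cup\{\infty\}$ is the least $m$ for which all divisor classes of degree $m$ have an effective totally real representative.

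For $R=\mathbb R$, real points generate $\operatorname{Pic}(X)$ by Krasnov [Kra84], and $\mathrm N(X)<\infty$ by Scheiderer [Sch00]. Huisman [Hui01] and Monnier [Mon03] proved $\mathrm N(X)\le2g-1$ for $r\ge g$. Finiteness can fail for singular curves [Mon05], and Benoist and Wittenberg [BW20, Rem. 9.26] showed that both generation and finiteness can fail for smooth curves over Puiseux series.

The closest earlier work is that of Baldi, Kummer and Plaumann [BKP25]. They prove that a topological type contains a curve with $\mathrm N(X)=\infty$ exactly when $r<g$ and $R$ is non-Archimedean. Their tool is a sufficient condition, which applies when the stable reduction has no smooth real point. Our first result is a necessary and sufficient condition.

Let $\mathcal O\subset R$ be the ring of elements bounded by an integer, with valuation $v$ and residue field $k\subset\mathbb R$. The curve $X$ has a stable model over $\mathcal O$, and we regard its special fiber $X_0$ as a real curve. At a node $e$ of $X_0(\mathbb C)$ the model has a local equation $xy=t_e$. The *length* of $e$ is $\lambda_e=v(|t_e|)$.

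A real node is *crossing* if its branches are real, and *solitary* if they are conjugate. In the second case we take $x,y$ conjugate, so that the sign of $t_e\in R$ is well defined. We call *visible* the crossing nodes, the solitary nodes with $t_e>0$, and the irreducible components that have a smooth real point. Two graphs are derived from the dual graph $\Gamma$ of $X_0(\mathbb C)$.

- The *hidden graph* is obtained by deleting the visible edges, the visible vertices, and the edges at those vertices.
- The graph $\bar\Gamma$ is obtained by deleting the solitary edges and dividing by conjugation.

A *cycle* is a simple closed path, possibly a loop. For a cycle $c$ of $\bar\Gamma$, let $\lambda(c)$ be its length and $\lambda^\times(c)$ the total length of its crossing edges. Consider the conditions:

**(R1)** The hidden graph is a forest, and its vertices are rational curves.

**(R2)** There is $n\in\mathbb N$ with $\lambda(c)\le n\,\lambda^\times(c)$ for every cycle $c$ of $\bar\Gamma$.

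**Theorem A** (see Section 3.3). *The following are equivalent:*

1. $\mathrm N(X)<\infty$;
2. *$\operatorname{Pic}(X)$ is generated by the points of $X(R)$;*
3. *(R1) and (R2) hold.*

The examples of [BW20] and [BKP25] violate (R1). Condition (R2) is a separate obstruction. It fails, for instance, if $X_0$ is irreducible with a pair of conjugate nodes, however large $X_0(\mathbb R)$ may be. Over Puiseux series it says that every cycle contains a crossing node. For general $R$ it depends on the lengths as well.

By [BKP25, Th. B], $\mathrm N$ is unbounded on each component of the real moduli space with $0<r<g$. The next result shows where this happens. Let $(X_b)_{b\in B}$ be a versal deformation of a stable real curve $X_0$, and now put $\lambda_e=-\log|t_e(b)|$. Prescribe the signs of $t_e$ at the solitary nodes so that the smooth real fibers have real points. This gives a meaning to (R1). Set
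$$\Theta(b)=\max\Big\{1,\ \max_c\frac{\lambda(c)}{1+\lambda^\times(c)}\Big\},$$
where $c$ runs over the cycles of $\bar\Gamma$.

**Theorem B** (see Section 3.2). *There is $C>0$ such that the following hold for the smooth real fibers $X_b$ near $X_0$ with the prescribed signs.*

1. *If (R1) fails, then $\mathrm N(X_b)\ge C^{-1}|b|^{-1/(2gr)}$.*
2. *If (R1) holds, then $C^{-1}\Theta(b)^{1/(gr)}\le\mathrm N(X_b)\le C\,\Theta(b)$.*
3. *Assume (R1), and let $b(s)$ be a real analytic arc with $b(0)=0$ that parametrizes such fibers for $s>0$. As $s\to0^+$, the threshold $\mathrm N(X_{b(s)})$ is bounded if every cycle of $\bar\Gamma$ contains a crossing node. Otherwise it has exact order $\log(1/s)$.*

We do not claim that the exponents in (1) and (2) are optimal.

Both theorems depend on an upper bound for $\mathrm N(X)$ over $\mathbb R$. We know of no earlier one that covers all curves with $r<g$. In Section 1.2 we define a convex body $K$, the convex hull of a lift of the Abel–Jacobi image $\phi(X(\mathbb R))$, and a lattice $L$, both of dimension $g+r-1$. Let $\rho(X)$ be the covering radius of $K$ with respect to $L$.

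A simpler invariant comes from the Jacobian $J$. For a continuous character $\chi\colon J(\mathbb R)\to\mathbb R/\mathbb Z$, let $w(\chi)\le1$ be the length of the shortest arc containing $\chi(\phi(X(\mathbb R)))$. The *width* of $X$ is $w(X)=\inf_{\chi\ne0}w(\chi)$. We write $\operatorname{Flt}(n)$ for the flatness constant in dimension $n$, recalled in Section 2.3.

**Theorem C** (see Sections 2.2 and 2.3). *For $R=\mathbb R$,*
$$\rho(X)-g\le\mathrm N(X)\le\rho(X)+12g$$
*and*
$$\frac1{w(X)}\le\mathrm N(X)\le\frac{\operatorname{Flt}(g+r-1)}{w(X)}+12g.$$

Reis and Rothvoss [RR23] proved $\operatorname{Flt}(n)=O(n\log^3(2n))$, and a recent preprint of Wang and Xue [WX26, Th. 1.1] gives $\operatorname{Flt}(n)\le2n$. With the latter, Theorem C yields
$$\frac1{w(X)}\le\mathrm N(X)\le\frac{16g}{w(X)}.$$
Only the number $16$ can be improved here. In Section 4 we construct families with $w\to0$ and $\mathrm Nw\to1$ in every genus, and families with $w\to0$ and $\liminf\mathrm Nw\ge g/8$ in every even genus. Our proofs use only that $\operatorname{Flt}(n)$ is finite.

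The lower bound of [BKP25, Th. C] has order $(\operatorname{vol}J(\mathbb R)/\operatorname{len}(X(\mathbb R))^g)^{1/(gr)}$, with volume and length taken in the canonical metric of $J$. The factor $r$ can be removed from the exponent.

**Theorem D** (see Section 2.4). *For $R=\mathbb R$,*
$$\binom{\mathrm N(X)+g}{g}\ge\frac{\operatorname{vol}J(\mathbb R)}{\operatorname{len}(X(\mathbb R))^g},\qquad\text{and hence}\qquad\mathrm N(X)\ge\frac g{2\mathrm e}\cdot\frac{(\operatorname{vol}J(\mathbb R))^{1/g}}{\operatorname{len}(X(\mathbb R))}.$$

Because its error is additive, Theorem C also gives exact asymptotics.

**Example E** (see Section 4.3). For the curves $X_\epsilon\colon y^2=(1+z^2)((1-\epsilon)^2+z^2)((1+\epsilon)^2+z^2)$, the order of growth $\epsilon^{-1/2}$ was found in [BKP25]. We obtain
$$\lim_{\epsilon\to0^+}\sqrt\epsilon\;\mathrm N(X_\epsilon)=\varpi:=2\int_0^1\frac{du}{\sqrt{1-u^4}}=2.622\ldots$$

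### 1.1. Organization

Section 2 treats a single curve over $\mathbb R$ and proves Theorems C and D. Section 3 estimates differentials on degenerating curves and derives Theorems B and A. Section 4 contains the examples.

### 1.2. Notations and preliminaries

Until Section 3.3 we work over $\mathbb R$; see [GH81] for background. Let $\sigma$ be complex conjugation and write $X(\mathbb R)=S_1\sqcup\dots\sqcup S_r$. Choose $P_i\in S_i$ and put $\phi(P)=[P-P_1]$. Then $\mathrm N(X)\le m$ if and only if the $m$-fold sum of $\phi(X(\mathbb R))$ is $J(\mathbb R)$ [BKP25, Lem. 1.2.1]. Comparing dimensions gives $\mathrm N(X)\ge g$. Recall also that $r\le g+1$.

Let $\Omega$ be the space of real holomorphic differentials and $V=\Omega^*$. The exponential map identifies the identity component $J(\mathbb R)_0$ with $V/\Lambda$, where $\Lambda=H_1(X(\mathbb C),\mathbb Z)^\sigma$. This component consists of the classes of degree zero with even degree on each $S_i$. Let $\Lambda^*\subset\Omega$ be the dual lattice, and put
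$$\|\omega\|=\int_{X(\mathbb R)}|\omega|,\qquad\kappa=2g+r-2.$$

Parametrize $S_i$ by a smooth loop $p_i\colon[0,1]\to S_i$ based at $P_i$. Define $\gamma_i\colon[0,1]\to V$ by $\omega(\gamma_i(t))=\int_0^tp_i^*\omega$. A nonzero $\omega$ has at most $2g-2$ zeros, so the $r$ functions $\omega\circ\gamma_i$ consist of at most $\kappa$ strictly monotone pieces in total.

Let $E=V\times\mathbb R^r$ and $E_t=\{(u,\alpha)\in E:\sum\alpha_i=t\}$. The homomorphism
$$\psi\colon V\times\mathbb Z^r\to\operatorname{Pic}(X),\qquad(u,\alpha)\mapsto\exp(u)+\sum\alpha_i[P_i]$$
is surjective and sends $(\gamma_i(t),e_i)$ to $[p_i(t)]$. Its kernel $L$ is a lattice in $E_0$, since $J(\mathbb R)$ is compact. Define
$$K=\operatorname{conv}\{(\gamma_i(t),e_i):1\le i\le r,\ 0\le t\le1\}\subset E_1,\qquad\rho(X)=\min\{t>0:tK+L=E_t\}.$$
No nonzero linear form on $E$ vanishes on $K$, so $K$ has interior points in $E_1$. Thus $\rho(X)$ is finite, and $tK+L=E_t$ for all $t\ge\rho(X)$. Our results hold for every choice of the $P_i$ and $p_i$.

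## 2. Quantitative analysis: convex geometry

The main task is to pass from $mK$ to actual sums of points, at a cost of only $O(g)$ summands. This resembles the construction of equal-weight quadrature formulas. The combination of a fixed point argument with a Bernstein-type inequality comes from that subject [Kan15, BRV13, GP17]. What we need is such an inequality with a constant that is linear in $g$ and otherwise independent of $X$.

### 2.1. A Bernstein inequality

We begin with a Crofton-type estimate. The probability in it was studied, for another purpose, in [LSH13].

**Lemma 2.1.1.** *Let $x,y\in\mathbb R^q$ be probability vectors, and let $\xi\in\mathbb R^q$ have independent standard Cauchy entries. The probability $p$ that $\langle\xi,x\rangle\langle\xi,y\rangle<0$ is at least $\frac18|x-y|_1$.*

*Proof.* For $u\neq0$, the variable $\langle\xi,u\rangle$ has the law of $|u|_1\xi_1$. Hence $\mathbb E\log|\langle\xi,u\rangle|=\log|u|_1$. For nonzero reals $a,a'$,
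$$\int_0^\infty\log\Big|\frac{a+\tau a'}{a-\tau a'}\Big|\frac{d\tau}\tau=\frac{\pi^2}2\operatorname{sgn}(aa').$$
The integrand has constant sign, so Fubini's theorem applies when we put $a=\langle\xi,x\rangle$, $a'=\langle\xi,y\rangle$ and take expectations. Subtracting the result from the identity for $a=a'=1$ gives
$$\pi^2p=\int_0^\infty\log\frac{|x-\tau y|_1}{|1-\tau|}\frac{d\tau}\tau=\int_{|s|>1}\log\Big|\frac{x+y}2+s\,\frac{x-y}2\Big|_1\,\frac{2\,ds}{s^2-1},$$
where $s=(1+\tau)/(1-\tau)$. We may assume that $\delta=\frac12|x-y|_1$ lies in $(0,1]$. The norm in the last integral is at least $\max(1,|s|\delta-1)$. Therefore
$$\pi^2p\ge4\int_{2/\delta}^\infty\log(s\delta-1)\frac{ds}{s^2}=4\delta\log2.$$
Finally, $2\log2/\pi^2>1/8$. ∎

For a linear form $f$ on $E$, let $\omega_f\in\Omega$ be its restriction to $V$. The total variation of $f$ along the $r$ arcs $(\gamma_i,e_i)$ is $\|\omega_f\|$.

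**Proposition 2.1.2.** *There is $z\in K$ such that $\|\omega_f\|\le8\kappa f(z)$ for every linear form $f$ that is nonnegative on $K$.*

*Proof.* We first show that forms $f_1,\dots,f_q$ that are nonnegative on $K$ satisfy
$$\sum_j\|\omega_{f_j}\|\le8\kappa\max_K\sum_jf_j.\tag{2.1}$$
The constant $1$ is the restriction of a linear form to $K$. After scaling and adding one more form, we may therefore assume $\sum f_j=1$ on $K$. Then $(f_1,\dots,f_q)$ maps the arcs to probability vectors.

Subdivide the arcs. For every $\xi$, the form $\sum\xi_jf_j$ has opposite signs at no more than $\kappa$ pairs of consecutive subdivision points. By Lemma 2.1.1, the $\ell^1$-distances between the images of consecutive points add up to at most $8\kappa$. Refining the subdivision proves (2.1).

Now apply (2.1) to the forms $\beta_jf_j$, for a probability vector $\beta$. The minimax theorem gives
$$\max_{z\in K}\min_j\big(8\kappa f_j(z)-\|\omega_{f_j}\|\big)=\min_\beta\max_{z\in K}\sum_j\beta_j\big(8\kappa f_j(z)-\|\omega_{f_j}\|\big)\ge0.$$
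So any finitely many of the required inequalities have a common solution in $K$. By compactness, all of them do. ∎

### 2.2. The covering radius

Put $h_i(\omega)=\max_t\omega(\gamma_i(t))$.

**Lemma 2.2.1.** *Let $u\in V$ and $\alpha\in\mathbb Z_{\ge0}^r$ satisfy*
$$\omega(u)\le\sum_i\alpha_ih_i(\omega)-\tfrac12\|\omega\|\qquad\text{for all }\omega\in\Omega.$$
*Then $u=\sum_{i}\sum_{j=1}^{\alpha_i}\gamma_i(t_{ij})$ for some $t_{ij}\in[0,1]$.*

*Proof.* Write $F(t)$ for the double sum, and identify $V$ with $\Omega$ by a scalar product. Suppose that $\delta=\min_t|u-F(t)|$ is positive.

For a unit vector $\omega$ and $s>0$, let $\nu_{i,\omega}$ be the probability measure on $[0,1]$ with density proportional to $\exp(s\,\omega(\gamma_i))$. The mean $\int\omega(\gamma_i)\,d\nu_{i,\omega}$ increases to $h_i(\omega)$ as $s\to\infty$. By Dini's theorem we can fix $s$ such that, for all unit $\omega$,
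$$\sum_i\alpha_i\int\omega(\gamma_i)\,d\nu_{i,\omega}\ge\sum_i\alpha_ih_i(\omega)-\delta/2.$$

Define $t_{ij}(\omega)$ by $\alpha_i\nu_{i,\omega}([0,t_{ij}])=j-\frac12$. These points depend continuously on $\omega$. For each $i$, the distribution functions of $\alpha_i\nu_{i,\omega}$ and of the counting measure on the $t_{ij}(\omega)$ differ by at most $\frac12$. Integration by parts gives
$$\omega(F(t(\omega)))\ge\sum_i\alpha_i\int\omega(\gamma_i)\,d\nu_{i,\omega}-\tfrac12\|\omega\|\ge\omega(u)-\delta/2.$$

By Brouwer's theorem, some $t$ in the cube satisfies $t=t(\omega)$ for $\omega=(u-F(t))/|u-F(t)|$. Then $|u-F(t)|=\omega(u-F(t))\le\delta/2$, a contradiction. ∎

*Proof of Theorem C, first part.* Write $\mathrm N=\mathrm N(X)$ and $\rho=\rho(X)$. Let $m=\lceil\rho\rceil+4\kappa$, and take $z$ from Proposition 2.1.2. Since $4\kappa z+\lceil\rho\rceil K+L=E_m$, every class of degree $m$ equals $\psi(u,\alpha)$ for some
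$$(u,\alpha)\in4\kappa z+\lceil\rho\rceil K\subset mK.$$
In particular $\alpha\in\mathbb Z^r_{\ge0}$.

For $\omega\in\Omega$, the form $f(u',\alpha')=\sum\alpha'_ih_i(\omega)-\omega(u')$ is nonnegative on $K$. Hence $f(u,\alpha)\ge4\kappa f(z)\ge\frac12\|\omega\|$. By Lemma 2.2.1, the class is a sum of $m$ real points. As $\kappa\le3g-1$, we get $\mathrm N\le\rho+12g$.

Conversely, every point of $E_{\mathrm N}\cap(V\times\mathbb Z^r)$ lies in $\mathrm NK+L$. Let $(u,\alpha)\in E_{\mathrm N+r-1}$. The fractional parts of the $\alpha_i$ add up to an integer not exceeding $r-1$. So there is $\theta\in\mathbb R^r_{\ge0}$ with $\sum\theta_i=r-1$ and $\alpha-\theta\in\mathbb Z^r$. Then $(u,\alpha-\theta)\in\mathrm NK+L$ and $(0,\theta)\in(r-1)K$. Thus $\rho\le\mathrm N+r-1\le\mathrm N+g$. ∎

### 2.3. Bounds from characters

The *lattice width* of a convex body is the least value of $\max f-\min f$ on the body, over nonzero linear forms $f$ that are integral on the lattice. Khinchin's flatness theorem states that, in dimension $n$, the product of lattice width and covering radius has a finite supremum $\operatorname{Flt}(n)$; see [KL88].

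The differential of a character of $J(\mathbb R)$ lies in $\Lambda^*$, and every element of $\Lambda^*$ occurs. A nonzero character with zero differential factors through the component group, which is $2$-torsion and generated by the $\phi(P_i)$. Such a character has $w(\chi)=\frac12$.

*Proof of Theorem C, second part.* A character with nonzero differential is surjective, so $\mathrm Nw(\chi)\ge1$. For the other nonzero characters this follows from $\mathrm N\ge g\ge2$. This proves the lower bound.

Let $f\ne0$ be a linear form on $E_0$ that is integral on $L$. Modulo $\mathbb Z$, it induces a character $\chi$ of $J(\mathbb R)$, and $\chi(\phi(X(\mathbb R)))$ lies in the image of the interval $f(K-(0,e_1))$. If $\chi\neq0$, this interval has length at least $w(X)$. If $\chi=0$, then $f$ vanishes on $V$ and takes integer values, not all zero, on the $e_i-e_1$. The length is then at least $1\ge w(X)$.

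So $K$ has lattice width at least $w(X)$, and $\rho\le\operatorname{Flt}(g+r-1)/w(X)$. The first part completes the proof. ∎

For degenerations we will use $\mu(X)=\min\{\|\omega\|:0\ne\omega\in\Lambda^*\}$.

**Lemma 2.3.1.** *If $\chi\ne0$ and $w(\chi)<\frac12$, then the differential $\omega$ of $\chi$ satisfies $0<\|\omega\|\le\kappa w(\chi)$. Moreover, with $C_g$ depending only on $g$,*
$$\mu(X)^{-1/r}-1\le\mathrm N(X)\le C_g\big(1+\mu(X)^{-1}\big).$$

*Proof.* We saw that $\omega\ne0$. Up to a constant, $\omega\circ\gamma_i$ is a continuous lift of $\chi\circ\phi\circ p_i$, so its oscillation is at most $w(\chi)$. Summing over the monotone pieces proves the first claim. It follows that $w(X)\ge\min(\frac12,\mu/\kappa)$, and Theorem C gives the upper bound.

Now take a character whose differential attains $\mu$. It maps each $\phi(S_i)$ into an arc of length at most $\mu$. Sort the sums of $\mathrm N$ real points by their degrees on the $S_i$. This covers the circle by at most $(\mathrm N+1)^{r-1}$ arcs of length $\mathrm N\mu$, so $(\mathrm N+1)^r\mu\ge1$. ∎

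### 2.4. Bounds from volume and length

*Proof of Theorem D.* Let $\ell_i$ be the length of $\gamma_i$ and $\ell=\sum\ell_i$. The classes $[S_1],\dots,[S_{r-1}]\in\Lambda$ are independent [BKP25, Lem. 2.1.1]. Their span $W$ gives a subtorus of volume at most $\ell^{r-1}$. The quotient $T$ of $J(\mathbb R)$ by this subtorus has dimension $d=g-r+1$, and
$$\operatorname{vol}J(\mathbb R)\le\ell^{r-1}\operatorname{vol}T.$$

Fix $\alpha\in\mathbb Z_{\ge0}^r$ with $\sum\alpha_i=\mathrm N$. The sums with $\alpha_i$ terms from $\gamma_i$ lie in the zonoid $\sum_i\alpha_i\int_0^1[0,\gamma_i'(t)]\,dt$. A zonoid $\int[0,u(t)]\,dt$ in $\mathbb R^d$ has volume
$$\frac1{d!}\int|\det(u(t_1),\dots,u(t_d))|\,dt_1\cdots dt_d,$$
see [Schn14, Sec. 5.3]. By Hadamard's inequality, the projection of our zonoid to $V/W$ has volume at most $(\sum\alpha_i\ell_i)^d/d!$.

Translates of these projections, one for each $\alpha$, cover $T$. Jensen's inequality and symmetry in the $\alpha_i$ give
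$$\operatorname{vol}T\le\sum_\alpha\frac{(\sum_i\alpha_i\ell_i)^d}{d!}\le\ell^d\sum_\alpha\frac{\alpha_1^d}{d!}\le\ell^d\sum_\alpha\binom{\alpha_1+d}d=\ell^d\binom{\mathrm N+g}g.$$
The last equality compares coefficients in $(1-x)^{-d-1}(1-x)^{-(r-1)}=(1-x)^{-g-1}$. This proves the first inequality. Since $\mathrm N\ge g$, we have $\binom{\mathrm N+g}g\le(2\mathrm e\mathrm N/g)^g$, which gives the second. ∎

## 3. Qualitative analysis: degenerations

### 3.1. Differentials near a stable curve

We use the classical description of differentials on degenerating curves; compare [Fay73, Ch. III]. Let $(X_b)_{b\in B}$ be as in Theorem B. The $t_e$ are part of a coordinate system on $B$ [DM69, §1].

Choose the charts $xy=t_e$ compatibly with $\sigma$. Thus $\sigma(x,y)=(\bar x,\bar y)$ at a crossing node, $\sigma(x,y)=(\bar y,\bar x)$ at a solitary node, and conjugate nodes have conjugate charts. After rescaling, we call $\{|x|,|y|\le1\}$ the *collar* of $e$. The closure of the complement of the collars is the *thick part*. It forms a smoothly trivial family over $B$.

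Orient $e$ from the $x$-branch to the $y$-branch. On the collar, a section of the relative dualizing sheaf has the form
$$\omega=\operatorname{res}_e(\omega)\frac{dx}x+F_1(x)\,dx+F_2(y)\,dy,\tag{3.1}$$
where $F_1,F_2$ are holomorphic near the closed unit disc and in $b$. By Stokes' theorem the residues form a *flow*, that is, an element of $H_1(\Gamma,\mathbb C)$.

The sections on the fibers form a vector bundle of rank $g$ on $B$. The residue map to $H_1(\Gamma,\mathbb C)$ is surjective at $b=0$, hence nearby. We can therefore trivialize the bundle holomorphically, compatibly with $\sigma$, *so that the residues do not depend on $b$*. For real $b$, this identifies $\Omega(X_b)$ with the space $\Omega_0$ of real sections on $X_0$. Fix a norm $|\cdot|$ on $\Omega_0$.

For $\omega\in\Omega_0$, the numbers $j_e=\operatorname{Re}\operatorname{res}_e(\omega)$ form a $\sigma$-invariant real flow. Every such flow occurs, and it vanishes on the solitary edges. We will use the standard fact that a real flow on a graph is a nonnegative combination of oriented cycles that follow its direction.

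A *sector* is a set of small real $b$ with all $t_e\ne0$, defined by fixing the sign of $t_e$ at each real node and a closed half-plane for $t_e$ at one node of each conjugate pair. Finitely many sectors cover the smooth real fibers near $X_0$, so we work in one of them. It is contractible, and the pairs $(X_b(\mathbb C),\sigma)$ form a topologically trivial family over it. Fix a continuously varying basis $a_1,\dots,a_g$ of $\Lambda$, and put
$$\operatorname{per}(\omega)=\max_i\Big|\int_{a_i}\omega\Big|.$$
The estimates below are uniform in $\omega$ and in small $b$ in the sector.

The arguments of the $t_e$ are bounded on the sector. Hence a fixed homology class has representatives $\delta$ made of arcs of bounded length in the thick part and of a fixed number of spirals through collars, with bounded change of $\arg x$. Let $\delta_e$ be the signed number of passages through the collar of $e$. Then (3.1) gives
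$$\operatorname{Re}\int_\delta\omega=-\sum_e\delta_e\lambda_ej_e+O(|\omega|).\tag{3.2}$$
The same holds, with $\delta_e\in\frac12\mathbb Z$, for paths of this kind whose endpoints lie in the thick part or on middle circles $|x|=|y|$.

**Lemma 3.1.1.** $\operatorname{per}(\omega)\asymp|\omega|+\sum_e\lambda_e|j_e|$.

*Proof.* The upper bound follows from (3.2). For a fixed homology class $\delta$ we have
$$2\operatorname{Re}\int_\delta\omega=\int_{\delta+\sigma\delta}\omega=O(\operatorname{per}(\omega)).$$
Each edge with $j_e\ne0$ lies on a cycle of $\Gamma$ that follows $j$. Applying (3.2) to fixed lifts of the finitely many cycles, we obtain
$$\sum_e\lambda_e|j_e|=O(\operatorname{per}(\omega)+|\omega|).\tag{3.3}$$

It remains to prove $|\omega|=O(\operatorname{per}(\omega))$. Otherwise there are $b_n\to0$ and unit vectors $\omega_n\to\omega_0$ with $\operatorname{per}(\omega_n)\to0$. Since $\lambda_e\to\infty$, the residues of $\omega_0$ have real part zero by (3.3). Their imaginary parts vanish too, because the real parts of the periods of $\omega_n$ around the collars tend to zero.

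So $\omega_0$ is holomorphic on the normalization of $X_0$. Its periods can be computed in the thick part, and are therefore purely imaginary. Hence $\omega_0=0$, a contradiction. ∎

**Lemma 3.1.2.**

1. *$\|\omega\|=2\sum_{e\ \mathrm{crossing}}\lambda_e|j_e|+O(|\omega|)$. In particular, $\|\omega\|=O(\operatorname{per}(\omega))$.*
2. *If (R1) holds, then $|\omega|=O(\|\omega\|)$.*
3. *If (R1) fails, then some fixed nonzero $\omega\in\Omega_0$ has $\|\omega\|=O(|b|^{1/2})$.*

*Proof.* The real locus of $X_b$ has three kinds of pieces.

- The pieces in the thick part lie along the visible components, and contribute $O(|\omega|)$.
- A crossing collar contains the two arcs $x\in\pm[|t_e|,1]$. The residue is real, so they contribute $2\lambda_e|j_e|+O(\sup|F_1|+\sup|F_2|)$.
- A visible solitary collar contains the circle $|x|^2=t_e$. It contributes $2\pi|\operatorname{res}_e(\omega)|+O(\sqrt{t_e}\,|\omega|)$.

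Together with Lemma 3.1.1, this proves (1).

For (2), suppose that $b_n\to0$ and that unit vectors $\omega_n\to\omega_0$ have $\|\omega_n\|\to0$. Then $\omega_0$ vanishes on a real arc of each visible component, hence on the whole component. Its residues at visible solitary nodes vanish as well. So its residue flow is supported on the hidden graph. This graph is a forest, so the flow is zero. Thus $\omega_0$ is holomorphic on the normalizations of the hidden components. These are rational, so $\omega_0=0$, a contradiction.

For (3), consider the sections on $X_0$ that vanish on the visible components and have no residue at visible nodes. A hidden component of positive genus, or a cycle in the hidden graph, provides a nonzero one. The space of these sections is $\sigma$-stable, so it contains a nonzero real $\omega$. On $X_b$, the first two kinds of pieces contribute $O(|b|)$ to $\|\omega\|$, because the residues in question remain zero. The third kind contributes $O(|b|^{1/2})$. ∎

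Put $\varepsilon(b)=\min_{\omega\ne0}\|\omega\|/\operatorname{per}(\omega)$. By Lemma 3.1.2 (1), $\varepsilon=O(1)$.

**Proposition 3.1.3.** *If (R1) fails, then $\varepsilon(b)=O(|b|^{1/2})$. If (R1) holds, then $\varepsilon(b)\asymp1/\Theta(b)$.*

*Proof.* The first claim follows from Lemmas 3.1.1 and 3.1.2 (3).

Assume (R1). Summing over orbits identifies the invariant real flows on $\Gamma$ with the real flows on $\bar\Gamma$. Write the image of $j$ as $\sum_cs_cc$, where $s_c\ge0$ and the cycles $c$ follow the flow. Then
$$\sum_e\lambda_e|j_e|=\sum_cs_c\lambda(c)\le\Theta\sum_cs_c(1+\lambda^\times(c))\le\Theta\Big(\sum_e|j_e|+\sum_{e\ \mathrm{crossing}}\lambda_e|j_e|\Big).$$
By Lemma 3.1.2, the last bracket and $|\omega|$ are $O(\|\omega\|)$. Lemma 3.1.1 now gives $\operatorname{per}(\omega)=O(\Theta\|\omega\|)$.

Conversely, for a cycle $c$ of $\bar\Gamma$, fix $\omega\in\Omega_0$ whose flow corresponds to $c$. Then $\lambda(c)=O(\operatorname{per}(\omega))$ and $\|\omega\|=O(1+\lambda^\times(c))$. Hence $\varepsilon=O(1/\Theta)$. ∎

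### 3.2. Growth of the threshold

*Proof of Theorem B.* Use the periods over $a_1,\dots,a_g$ as coordinates on $\Omega(X_b)$. Then $\Lambda^*=\mathbb Z^g$, so $\mu(X_b)\ge\varepsilon$.

The unit ball of $\|\cdot\|$ contains a fixed cube, by Lemma 3.1.2 (1). It also contains a vector of maximum norm $1/\varepsilon$. Its volume is therefore at least a constant times $1/\varepsilon$, and Minkowski's theorem gives $\mu(X_b)=O(\varepsilon^{1/g})$. By Lemma 2.3.1,
$$C^{-1}\varepsilon^{-1/(gr)}\le\mathrm N(X_b)\le C\varepsilon^{-1}.$$
Proposition 3.1.3 now proves (1) and (2).

For (3), put $u=\log(1/s)$. For small $s$ the arc stays in a sector, and $\lambda_e=q_eu+O(1)$ with integers $q_e>0$. If every cycle contains a crossing node, then $\Theta$ is bounded. In any case $\Theta=O(u)$. So only the lower bound remains, when some cycle $c$ has no crossing node.

Fix $\omega\in\Omega_0$ whose flow corresponds to $c$. Then $\|\omega\|=O(1)$, $\operatorname{per}(\omega)\asymp u$, and all $j_e$ are rational. Choose the points $P_i$ in the thick part or on middle circles, and join $P_1$ to $P_i$ by a path $\delta_i$ as in (3.2).

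By (3.2), the periods of $\omega/u$ over the $a_i$, and the numbers $\operatorname{Re}\int_{\delta_i}\omega/u$, are fixed rational numbers up to $O(1/u)$. Multiply $\omega$ by a common denominator. Let $\omega'\in\Lambda^*\setminus\{0\}$ have the resulting integers as its periods, so that $\operatorname{per}(\omega'-\omega/u)=O(1/u)$. By (3.2) and Lemmas 3.1.1 and 3.1.2,
$$\|\omega'\|=O(1/u),\qquad\operatorname{Re}\int_{\delta_i}\omega'\in\mathbb Z+O(1/u).$$

Let $\chi$ be a character with differential $\omega'$. Since $2\phi(P_i)$ is the exponential of integration over $\delta_i+\sigma\delta_i$, we have $2\chi(\phi(P_i))=2\operatorname{Re}\int_{\delta_i}\omega'$ modulo $\mathbb Z$. Hence $w(2\chi)=O(1/u)$, and Theorem C gives $u=O(\mathrm N(X_{b(s)}))$. ∎

### 3.3. Curves over real closed fields

Let $T(q,m)$ be the statement that every $q$-torsion divisor class is a difference of two effective totally real divisors of degree $m$.

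**Lemma 3.3.1.** *Let $b_n\to0$ in a sector, with $\varepsilon(b_n)\to0$. Then there is $q$ such that, for every $m$, the statement $T(q,m)$ fails for infinitely many of the curves $X_{b_n}$.*

*Proof.* Identify $(V,\Lambda)$ with $(\mathbb R^g,\mathbb Z^g)$ through $a_1,\dots,a_g$. The arcs $\gamma_i$ are uniformly bounded by Lemma 3.1.2 (1). Choose $\omega_n$ with $\operatorname{per}(\omega_n)=1$ and $\|\omega_n\|\to0$. Choose $\tau_{i,n}\in[0,1]^g$ with $\exp\tau_{i,n}=2\phi(P_i)$. Along a subsequence, $\tau_{i,n}\to\tau_i$, and $\omega_n$ tends to a nonzero linear form $f$ on $\mathbb R^g$.

Suppose the conclusion is false, and let $x\in\mathbb Q^g$. There is $m$ such that, for all large $n$, the class $\exp x$ is a difference of two sums of $m$ real points. Doubling this relation gives
$$2x=2y_n+\sum_i\alpha_{i,n}\tau_{i,n}+z_n.$$
Here $y_n$ is a signed sum of $2m$ points of the arcs, the $\alpha_{i,n}$ are integers with $|\alpha_{i,n}|\le m$, and $z_n\in\mathbb Z^g$.

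The $z_n$ are bounded, so $z_n$ and the $\alpha_{i,n}$ are constant along a further subsequence. Also $|\omega_n(y_n)|\le2m\|\omega_n\|\to0$. Apply $\omega_n$ and pass to the limit:
$$f(2x)\in f(\mathbb Z^g)+\sum_i\mathbb Zf(\tau_i).$$
So the nonzero $\mathbb Q$-vector space $f(\mathbb Q^g)$ lies in a finitely generated group, which is impossible. ∎

*Proof of Theorem A.* The stable model exists over $\mathcal O[i]$ by properness of the stack of stable curves [DM69]. By uniqueness it descends to $\mathcal O$.

Let $H$ be the Hilbert scheme of tricanonically embedded stable curves of genus $g$. It is smooth, and its universal curve is versal at every point [DM69, §1]. The model gives $h\in H(\mathcal O)$, with reduction $h_0\in H(k)$.

As $\mathcal O$ is henselian of residue characteristic zero, we may lift $k$ to a subfield of $\mathcal O$. The equations $xy=t_e$ exist étale locally, so we may take the real and imaginary parts of the $t_e$ to be Nash functions over $k$ near $h_0$. Their values at $h$ are the parameters of the model. Over $\mathbb R$, they are the parameters of Section 3.1, with $B$ a neighborhood of $h_0$ in $H(\mathbb C)$.

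Consider the following conditions on a point $b$ of $H$, for all positive integers $m,q$, all solitary nodes $e$, and all cycles $c$ of $\bar\Gamma$:

- $X_b$ is smooth and has a rational point;
- $|b-h_0|<1/m$ in a fixed affine chart;
- $t_e(b)>0$;
- $\prod_{e'\in c\ \mathrm{crossing}}|t_{e'}(b)|^m\le\prod_{e'\in c}|t_{e'}(b)|$;
- $\mathrm N(X_b)\le m$;
- $X_b$ satisfies $T(q,m)$.

Each condition is semialgebraic over $k$. For the last two, this holds because effective divisors of a given degree, and linear equivalence between them, are parametrized by schemes of finite type (compare [BKP25, Lem. 3.1.1]).

Enumerate the conditions, and replace those that fail at $h$ by their negations. By Tarski's principle, the first $n$ of them hold at some $b_n\in H(k)\subset H(\mathbb R)$. Thus $b_n\to h_0$, and each condition has the same truth value at $h$ as at $b_n$ for large $n$. Passing to a subsequence, we may assume that the $b_n$ lie in one sector.

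Condition (R1) is the same for $X$ and for this sector. Condition (R2) says that, for some $m$, the fourth condition holds at $h$ for all $c$. Hence $\Theta(b_n)$ is bounded if (R2) holds. If (R2) fails, then $\lambda^\times(c)/\lambda(c)\to0$ along $b_n$ for some $c$. Since $\lambda(c)\to\infty$, it follows that $\Theta(b_n)\to\infty$.

(3)⇒(1). By Theorem B (2), there is $m$ with $\mathrm N(X_{b_n})\le m$ for all large $n$. Hence $\mathrm N(X)\le m$.

(1)⇒(2). Add a large multiple of a point of $X(R)$ to a given divisor.

(2)⇒(3). There are finitely many $q$-torsion classes. So for every $q$ there is $m$ such that $T(q,m)$ holds for $X$, and hence for $X_{b_n}$ with $n$ large. If (R1) or (R2) failed, Proposition 3.1.3 would give $\varepsilon(b_n)\to0$. This contradicts Lemma 3.3.1. ∎

## 4. Three examples

### 4.1. The lower bound $1/w$ is sharp

For $g\ge2$ and small $s>0$, let $X_s$ be the curve
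$$y^2=(x^2+1)(x^2+1+s)\prod_{n=1}^{2g-2}(x-n).$$
Its limit is irreducible and visible, with two conjugate nodes. So $\mathrm N(X_s)\asymp\log(1/s)$ by Theorem B.

Here $r=g-1$. The preimage of the upper half-plane is connected, because it contains branch points. It is joined to its conjugate across the intervals where $y^2<0$. Thus $X_s$ is not dividing, and the $[S_i]$ span a hyperplane $W\subset V$. Let $\omega\in\Lambda^*$ be primitive with kernel $W$, and let $\delta$ be the largest oscillation of the functions $\omega\circ\gamma_i$.

Take the $P_i$ to be Weierstrass points. Then $2P_i\sim2P_1$, so $L$ is generated by $\Lambda$ and the $2(e_i-e_1)$. Hence $(u,\alpha)\mapsto\omega(u)$ defines a character. The hyperelliptic involution shows that the range of each $\omega\circ\gamma_i$ is symmetric about $0$. Therefore $w(X_s)\le\delta$.

The body $(r+2(r-1)+1/\delta)K$ contains a translate of the parallelotope spanned by the $[S_i]$, the $2(e_i-e_1)$, and a vector $u\in V$ with $\omega(u)=1$. This parallelotope surjects onto $E_0/L$. So $\rho\le1/\delta+3g$, and Theorem C gives
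$$\frac1{w(X_s)}\le\mathrm N(X_s)\le\frac1{w(X_s)}+15g.$$
Since $\mathrm N(X_s)\to\infty$, we conclude that $w(X_s)\to0$ and $\mathrm N(X_s)w(X_s)\to1$.

### 4.2. The factor $g$ is necessary

Let $g=2h$, and for $n=1,\dots,h$ put
$$G_n(x)=\log\frac{(x-n)^2+4\eta^2}{(x-n)^2+\eta^2}.$$
On $\mathbb R$ we have $G_n\ge0$ and $G_n(n)=\log4$. Fix $\eta>0$ so small that $\sum_nG_n\le2$ on $\mathbb R$ and $\sum_{l\ne n}G_l(n)\le\frac14$ for all $n$.

Form $X_0$ from $\mathbb P^1$ by gluing $n+i\eta$ to $n+2i\eta$, and likewise for the conjugate points. Condition (R1) holds. Let $X_s$ be a smoothing with all $t_e=s>0$, and put $\lambda=\log(1/s)$. This curve is dividing, with $r=1$. The lattice $\Lambda$ has the basis $A_n+\sigma A_n$, $B_n+\sigma B_n$, where $A_n$ circles the $n$-th upper collar and $B_n$ passes through it once.

A real form has zero periods on all $A_n+\sigma A_n$ exactly when its residues are real. These forms are spanned by the $dG_n\in\Omega_0$. By (3.2), their period matrix on the $B_n+\sigma B_n$ is $2\lambda I+O(1)$, for suitable orientations.

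Let $\chi_n$ be the characters in the dual basis that correspond to $B_n+\sigma B_n$. With base point at infinity, $\chi_n\circ\phi$ lifts to $(G_n+o(1))/(2\lambda)$, uniformly on the real circle. In particular $w(X_s)\to0$. The map $(\chi_1,\dots,\chi_h)$ attains the value $(\frac12,\dots,\frac12)$ on $J(\mathbb R)$. Adding up the distances of the coordinates from $\mathbb Z$ gives
$$\mathrm N(X_s)\cdot\frac{2+o(1)}{2\lambda}\ge\frac h2.$$

We claim that $w(X_s)\ge1/(2\lambda)$ for small $s$. Suppose that $\chi\ne0$ has smaller width. By Lemmas 2.3.1 and 3.1.2 (2), its differential satisfies $|\omega|=O(1/\lambda)$. Its periods on the $A_n+\sigma A_n$ are then integers of size $O(1/\lambda)$, so they vanish. Thus $\chi=\sum m_n\chi_n$ with integers $m_n$.

Choose $n$ with $|m_n|$ maximal. Between $\infty$ and $n$, the lift of $\chi\circ\phi$ changes in absolute value by at least
$$\frac{|m_n|}{2\lambda}\Big(\log4-\frac14-o(1)\Big)>\frac1{2\lambda}.$$
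This contradiction proves the claim. Hence $\liminf\mathrm N(X_s)w(X_s)\ge h/4=g/8$.

### 4.3. An exact constant in genus two

We now prove the limit in Example E. The curve $X_\epsilon$ is dividing, with $r=1$. Use $dz/y$ and $z\,dz/y$ as coordinates on $V$. For $\epsilon=0$, the substitution $z=\tan\theta$, $y=\cos^{-3}\theta$ turns these forms into $\cos\theta\,d\theta$ and $\sin\theta\,d\theta$. So $K$ converges to a disc of radius $1$.

The lattice $\Lambda$ consists of the classes $\delta+\sigma\delta$, with $\delta$ a cycle over the upper half-plane. Put $z=i(1+\epsilon s)$. For bounded $s$,
$$y^2=-8\epsilon^3(s^3-s)(1+O(\epsilon)),\qquad\frac{dz}y=\frac{1+O(\epsilon)}{\sqrt{8\epsilon}}\,\frac{ds}{\sqrt{s^3-s}},\qquad z=i+O(\epsilon).$$
The period lattice of $ds/\sqrt{s^3-s}$ is $2\varpi\,\mathbb Z[i]$. A period $p$ gives the vector $2(8\epsilon)^{-1/2}\big((\operatorname{Re}p,-\operatorname{Im}p)+o(1)\big)$ of $\Lambda$. Hence $\sqrt\epsilon\,\Lambda\to\sqrt2\,\varpi\,\mathbb Z^2$.

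The unit disc has covering radius $\varpi$ with respect to this lattice. So $\sqrt\epsilon\,\rho(X_\epsilon)\to\varpi$, and Theorem C gives the claim.

The value $\varpi$ lies between the constants $1.854\ldots$ and $35.22\ldots$ of the final estimate in [BKP25, Sec. 5.2]. It is smaller than the intermediate asymptotic lower constant $4\cdot1.854\ldots$ stated in that section. The discrepancy appears to come from normalizing factors in [BKP25, Sec. 5.1], such as the factor $\frac12$ in $z\,dz=-\frac12dt$ for $t=-z^2$.

## References

[BKP25] L. Baldi, M. Kummer, D. Plaumann, *Totally real divisors on curves*, arXiv:2509.07544.

[BRV13] A. Bondarenko, D. Radchenko, M. Viazovska, *Optimal asymptotic bounds for spherical designs*, Ann. of Math. 178 (2013).

[BW20] O. Benoist, O. Wittenberg, *On the integral Hodge conjecture for real varieties, II*, J. Éc. polytech. Math. 7 (2020).

[DM69] P. Deligne, D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969).

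[Fay73] J. Fay, *Theta functions on Riemann surfaces*, Lecture Notes in Math. 352, Springer, 1973.

[GH81] B. Gross, J. Harris, *Real algebraic curves*, Ann. Sci. École Norm. Sup. 14 (1981).

[GP17] S. Gilboa, R. Peled, *Chebyshev-type quadratures for doubling weights*, Constr. Approx. 45 (2017).

[Hui01] J. Huisman, *On the geometry of algebraic curves having many real components*, Rev. Mat. Complut. 14 (2001).

[Kan15] D. Kane, *Small designs for path-connected spaces and path-connected homogeneous spaces*, Trans. Amer. Math. Soc. 367 (2015).

[KL88] R. Kannan, L. Lovász, *Covering minima and lattice-point-free convex bodies*, Ann. of Math. 128 (1988).

[Kra84] V. A. Krasnov, *Albanese map for GMZ varieties*, Mat. Zametki 35 (1984).

[LSH13] P. Li, G. Samorodnitsky, J. Hopcroft, *Sign stable projections, sign Cauchy projections and chi-square kernels*, arXiv:1308.1009.

[Mon03] J.-P. Monnier, *Divisors on real curves*, Adv. Geom. 3 (2003).

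[Mon05] J.-P. Monnier, *On real generalized Jacobian varieties*, J. Pure Appl. Algebra 203 (2005).

[RR23] V. Reis, T. Rothvoss, *The subspace flatness conjecture and faster integer programming*, Proc. FOCS 2023.

[Sch00] C. Scheiderer, *Sums of squares of regular functions on real algebraic varieties*, Trans. Amer. Math. Soc. 352 (2000).

[Schn14] R. Schneider, *Convex bodies: the Brunn–Minkowski theory*, 2nd ed., Cambridge Univ. Press, 2014.

[WX26] J. Wang, F. Xue, *The flatness and subspace flatness conjectures*, arXiv:2612.28987.
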